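\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\spn}{\mathrm{span}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Simpler Submatrix Maximum Queries in Monge Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gawrychowski, Mozes and Weimann [ICALP'14]: after $O(n\log n)$ preprocessing, $O(n)$ space suffices to find the maximum of any contiguous submatrix of an $n\times n$ Monge matrix in $O(\log n)$ time. The earlier proofs rely on the SMAWK algorithm, atomic heaps, constant-time range maxima, and either fractional cascading or weighted ancestors. Ours needs only binary search and binary trees that share subtrees. It covers rectangular matrices, and a short addition gives the same bounds for partial Monge matrices.
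\end{abstract}

\section{Introduction}

Call a matrix $M$ {\em Monge} when $M_{ik}+M_{i'\ell}\ge M_{i\ell}+M_{i'k}$ holds for all $i<i'$ and $k<\ell$. Such matrices are common in optimization and geometry~\cite{BKR96}. They are usually given by a procedure that evaluates an entry in constant time, so a data structure for one can be far smaller than the matrix itself.

A {\em submatrix maximum query} names an interval $R$ of rows and an interval $C$ of columns, and asks for the largest entry in $R\times C$. For $n\times n$ Monge matrices, Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS} achieved $O(\log^2 n)$ query time with $O(n\log n)$ space. The main theorem of Gawrychowski, Mozes and Weimann~\cite[Theorem~1]{GMW14} lowers these bounds to $O(\log n)$ and $O(n)$. The same authors later reached the optimal query time $O(\log\log n)$, still in linear space~\cite{GMW20}. These are the two proofs of the theorem that we know of. Each combines several layers of contracted matrices with several substantial data structures from the literature.

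\paragraph{\bf Contribution.}
We prove the theorem of~\cite{GMW14}, including its construction time, from first principles (Section~\ref{sec:linear}). The earlier structures are built on a binary tree over the rows. We use instead a family of {\em overlapping} row intervals: those of length $2^h$ that start at a multiple of $2^{\lfloor h/2\rfloor}$. The family is sparse enough that all its upper envelopes fit in linear space. It is also dense enough that any interval is a union of $O(\log\log n)$ members, whose values of $h$ sum to $O(\log n)$. We can therefore search each envelope separately, and the searches leave so few candidate rows and columns that we can inspect every entry where they meet.

The same structure handles partial Monge matrices (Section~\ref{sec:partial}), without the inverse Ackermann factor $\alpha$ in the query time of~\cite[Theorem~2]{GMW14}. That factor was first removed in~\cite{GMW20}. Our aim is a simpler proof: we do not match the query time of~\cite{GMW20}, and we do not revisit the other tradeoffs or the breakpoint bound of~\cite{GMW14}.

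\section{Preliminaries and Results}\label{sec:prelim}

The matrix $M$ has $m$ rows and $n$ columns, both numbered from $0$, and $[a,b)$ stands for $\{a,\dots,b-1\}$. We work on a RAM with words of $\Omega(\log(m+n))$ bits. Entries are read and compared in constant time, and need not be distinct. In asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$. A query with a single column is a {\em subcolumn} query, and one with a single row is a {\em subrow} query.

For an interval $U$ of rows, let $r_U(j)$ be the {\em last} row $i\in U$ that maximizes $M_{ij}$ over $U$. The function $r_U$ is the {\em upper envelope} of $U$. We use the Monge property only through the following standard fact, applied to $M$ and to its transpose, which is also Monge.

\begin{proposition}\label{prop:monotone}
The function $r_U$ is non-decreasing.
\end{proposition}
\begin{proof}
Suppose that $k<\ell$ but $i=r_U(\ell)<i'=r_U(k)$. Then $M_{i'\ell}-M_{i\ell}\ge M_{i'k}-M_{ik}\ge0$, so $i$ is not the last maximizer in column $\ell$.
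\qed\end{proof}

\paragraph{\bf The earlier proofs.}
Kaplan et al.~\cite{KMNS} store the envelope of every node of a binary tree over the rows. Each envelope is a prefix of one child's envelope followed by a suffix of the other's. They also store the largest entry along each constant piece of an envelope, which they compute by a subrow query.

To save space, the proof in~\cite{GMW14} contracts each group of $\log m$ rows to a single row, whose entries are supplied by a ``micro'' data structure based on SMAWK~\cite{SMAWK}. A query searches $O(\log m)$ envelopes using fractional cascading and constant-time range maxima, and does the same in the transpose. This leaves logarithmically many candidate groups of rows and of columns. They define one more contracted Monge matrix, which is searched by SMAWK and whose entries are evaluated with atomic heaps. The proof in~\cite{GMW20} stores the envelopes of all prefixes and suffixes of each tree node, and searches them with weighted ancestor and path maximum structures. It reaches linear space by two levels of contraction, again using atomic heaps and SMAWK. Table~\ref{table} lists the bounds.

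\begin{table}[h]\small
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
matrix & space & construction time & query time & source\\ \hline\hline
Monge & $O(n\log n)$ & $O(n\log n)$ & $O(\log^2n)$ & \cite{KMNS}\\ \hline
Monge & $O(n)$ & $O(n\log n)$ & $O(\log n)$ & Theorem 1 in~\cite{GMW14}\\ \hline
Monge & $O(n)$ & $O(n\log n)$ & $O(\log\log n)$ & \cite{GMW20}\\ \hline
Monge & $O(n)$ & $O(n\log n)$ & $O(\log n)$ & Theorem~\ref{thm:main} here\\ \hline\hline
partial Monge & $O(n)$ & $O(n\log n)$ & $O(\log n\cdot\alpha(n))$ & Theorem 2 in~\cite{GMW14}\\ \hline
partial Monge & $O(n)$ & $O(n\log n)$ & $O(\log n)$ & Theorem~\ref{thm:partial} here\\ \hline
\end{tabular}
\medskip
\caption{Bounds for $n\times n$ matrices. The space and query bounds of~\cite{GMW20} also hold for partial matrices.}
\label{table}
\end{table}

\paragraph{\bf Ideas taken from earlier work.}
From~\cite{KMNS} we keep the splicing of envelopes and the maxima of their pieces. From~\cite{GMW14,GMW20} we keep the idea of intersecting candidate rows with candidate columns. Representing spliced convex chains by trees goes back to Overmars and van Leeuwen~\cite{OvL}; see also Hershberger~\cite{H91}. We share subtrees by path copying~\cite{DSST}. Guibas, Hershberger and Snoeyink~\cite{GHS} and Wang~\cite{Wang} use that technique for convex hulls of subpaths, the latter obtaining linear space and logarithmic query time with a multilevel structure. Korogi~\cite{Korogi} uses it to merge envelopes that cross once. Our interval family is a thinned version of the sparse table~\cite{BF}, and covering intervals by few members of a small family is a classical topic~\cite{Yao,AS}. What we add is the observation that, with this family, the contractions and all the auxiliary data structures can be dropped. No result from these papers is assumed below.

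\section{Elementary Linear-Space Data Structures}\label{sec:linear}

We first choose the intervals whose envelopes are stored, and then describe how to store them. An interval $U=[a,a+2^h)\subseteq[0,m)$, with $h\ge0$ an integer, is {\em basic} if $2^{\lfloor h/2\rfloor}$ divides $a$. Its {\em weight} is $w(U)=h+1$.

\begin{lemma}[basic intervals]\label{lem:basic}
\begin{enumerate}
\item[(a)] Both halves of a basic interval of length at least $2$ are basic.
\item[(b)] The total weight of all basic intervals is $O(m)$.
\item[(c)] Any nonempty interval in $[0,m)$ can be written, in $O(\log m)$ time, as a union of $O(\log\log m)$ basic intervals of total weight $O(\log m)$. We call these its {\em cover}.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both $a$ and $a+2^{h-1}$ are multiples of $2^{\lfloor(h-1)/2\rfloor}$.

(b) The total is at most $\sum_{h\ge0}(h+1)\,m/2^{\lfloor h/2\rfloor}=14m$.

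(c) Call $[a,b)$ {\em $k$-short} if $2^k$ divides $a$ and $b$, and $0<b-a<2^{2k+2}$. In that case $h=\lfloor\log_2(b-a)\rfloor$ satisfies $k\le h\le2k+1$. Hence $[a,a+2^h)$ and $[b-2^h,b)$ are basic, each has weight at most $2(k+1)$, and their union is $[a,b)$. They can be found in $O(k+1)$ time.

Given an arbitrary $[a,b)$, start with $k=0$ and maintain that $a<b$ are multiples of $2^k$. If $[a,b)$ is $k$-short, cover it as above and stop. Otherwise $b-a\ge2^{2k+2}$. Round $a$ up and $b$ down to multiples of $2^{2k+1}$. Each moves by less than $2^{2k+1}$, so the interval stays nonempty, and each of the two removed ends is empty or $k$-short. Cover the ends, and repeat with $2k+1$ in place of $k$.

A round produces at most four basic intervals, of total weight at most $8(k+1)$. The number $k+1$ doubles in every round, and $2^k\le m$ throughout. So there are $O(\log\log m)$ rounds, and both the weights and the running times sum to $O(\log m)$.
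\qed\end{proof}

Let $U$ be an interval of rows and $K$ a nonempty interval of columns. An {\em envelope tree for $U$ over $K$} is a binary tree in which each node $z$ stores a nonempty column interval $\spn(z)$. The root has span $K$, and the span of an internal node is partitioned by the spans of its two children. Each leaf $z$ also stores a row $\row(z)$, with
\[
r_U(j)=\row(z)\qquad\text{for all }j\in\spn(z).
\]
Thus one descent from the root finds $r_U(j)$ for any $j\in K$. Different trees may share subtrees. Given a column interval $J$, we say that a node is {\em inside} if its span is contained in $J$, and {\em cut} if its span meets $J$ but is not contained in it.

\begin{lemma}[searching and clipping]\label{lem:clip}
Let $T$ be an envelope tree for $U$ over $K$ with at most $t$ levels, and let $J$ be an interval that meets $K$. In $O(t)$ time, and without changing $T$, we can
\begin{enumerate}
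\item[(a)] list $O(t)$ inside nodes and at most two cut leaves, whose spans together contain $J\cap K$;
\item[(b)] {\em clip} $T$ to $J$, that is, build an envelope tree for $U$ over $J\cap K$ with at most $t$ levels and $O(t)$ new nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
The span of a cut node contains the first or the last column of $J$. Nodes on one level have disjoint spans, and so do the leaves. Hence at most two nodes per level, and at most two leaves in all, are cut. Traverse $T$ from the root, descending only from cut nodes. This visits $O(t)$ nodes, and the inside nodes and cut leaves among them form the list in (a).

For (b), copy the cut nodes bottom-up and intersect the span of each copy with $J$. A copy points to the inside children of its original and to the copies of the cut children. Children whose spans miss $J$ are dropped, and a copy left with one child is replaced by that child.
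\qed\end{proof}

\paragraph{\bf A subcolumn data structure.}

\begin{lemma}\label{lem:trees}
For an $m\times n$ Monge matrix, $O(m\log n)$ time and $O(m)$ nodes suffice to build, for every basic interval $U$, an envelope tree $T(U)$ over $[0,n)$ with at most $w(U)$ levels. These trees answer subcolumn queries in $O(\log m)$ time.
\end{lemma}
\begin{proof}
Process the basic intervals by increasing length. The roots for length $2^h$ are kept in an array, with that of $[a,a+2^h)$ at index $a/2^{\lfloor h/2\rfloor}$. The tree of a single row is a leaf.

Let $U$ have first half $U_1$ and second half $U_2$, whose trees exist by Lemma~\ref{lem:basic}(a). Then
\[
r_U(j)=\begin{cases}
r_{U_1}(j)&\text{if } M_{r_{U_1}(j),\,j}>M_{r_{U_2}(j),\,j},\\
r_{U_2}(j)&\text{otherwise.}
\end{cases}
\]
By Proposition~\ref{prop:monotone}, the first case holds on a prefix $J_1$ of the columns and the second on the remaining suffix $J_2$. Testing a column takes one descent in each of $T(U_1)$ and $T(U_2)$, so binary search finds $J_1$ and $J_2$ in $O(w(U)\log n)$ time. Clip $T(U_1)$ to $J_1$ and $T(U_2)$ to $J_2$, and hang the two results from a new root. If one of $J_1,J_2$ is empty, use the other clipped tree alone. This gives $T(U)$, with at most $w(U_1)+1=w(U)$ levels and $O(w(U))$ new nodes. Lemma~\ref{lem:basic}(b) now bounds the total time and space.

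To answer a subcolumn query $R\times\{j\}$, find $r_U(j)$ for every $U$ in the cover of $R$, and return the largest of the corresponding entries. By Lemma~\ref{lem:basic}(c), this takes $O(\log m)$ time.
\qed\end{proof}

\paragraph{\bf A submatrix data structure.}
The next statement is Theorem~1 of~\cite{GMW14}, where the construction time is given as $O((m+n)(\log m+\log n))$. The bound below is never larger.

\begin{theorem}\label{thm:main}
An $m\times n$ Monge matrix can be preprocessed in $O(m\log n+n\log m)$ time into a data structure of size $O(m+n)$ that answers submatrix maximum queries in $O(\log m+\log n)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:trees} to $M$ and to its transpose. The second set of trees answers subrow queries on $M$ in $O(\log n)$ time. Give each of the $O(m)$ nodes $z$ of the first set a value $\val(z)$, handling children before parents. For a leaf, it is the maximum of $\{\row(z)\}\times\spn(z)$, found by a subrow query. For an internal node, it is the larger of the children's values. By induction, in every tree $T(U)$ that contains $z$,
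\begin{equation}\label{eq:val}
\val(z)=\max\{M_{ij}: i\in U,\ j\in\spn(z)\}.
\end{equation}
This takes $O(m\log n)$ time. The second set of trees gets its values symmetrically, in $O(n\log m)$ time.

A query $R\times C$ is answered in three steps.
\begin{enumerate}
\item For each $U$ in the cover of $R$, apply Lemma~\ref{lem:clip}(a) to $T(U)$ and $C$. Record the values of the listed inside nodes, and add the rows of the cut leaves to a list $A$.
\item Do the same in the transpose, recording further values and obtaining a list $B$ of columns.
\item Return the largest of the recorded values and of the entries in $A\times B$.
\end{enumerate}
By Lemma~\ref{lem:basic}(c), the first two steps take $O(\log m+\log n)$ time. The third reads $O(\log\log m\cdot\log\log n)$ entries, which is within the same bound.

Every value considered is an entry of $R\times C$, so it remains to show that a maximum is considered. Among the positions $(i,j)$ of the maxima of $R\times C$, take one with $i+j$ largest. Some $U$ in the cover of $R$ contains $i$, and our choice gives $r_U(j)=i$. Column $j$ lies in the span of a node $z$ listed for $U$. If $z$ is inside, then the recorded value $\val(z)$ equals $M_{ij}$ by~\eqref{eq:val}. If $z$ is a cut leaf, then $i=\row(z)\in A$. By symmetry, step~2 records $M_{ij}$ or puts $j$ in $B$. So either $M_{ij}$ is recorded, or $(i,j)\in A\times B$.
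\qed\end{proof}

Storing a position with each value lets a query also report where the maximum is attained.

\section{A Data Structure for Partial Matrices}\label{sec:partial}

In a {\em partial Monge} matrix, the defined entries of each row and of each column form an interval, and the Monge inequality is required whenever its four entries are defined. The input includes the interval $D_i$ of columns defined in each row $i$. We adopt the standing assumption of~\cite{GMW14} that every $D_i$ is nonempty and meets $D_{i+1}$.\footnote{Without such an assumption, any matrix with one defined entry in each row and column would be vacuously partial Monge.}

Empty columns can then occur only at the two ends, and we discard them. The transpose satisfies the same assumption: if no row were defined in both columns $j$ and $j+1$, then two consecutive rows would lie on opposite sides of this gap. The defined intervals of the columns are found in $O(m+n)$ time, since column $j$ starts at the unique row $i$ with $j\in D_i\setminus D_{i-1}$ and ends at the unique row $i$ with $j\in D_i\setminus D_{i+1}$. Here $D_{-1}=D_m=\emptyset$.

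\begin{theorem}\label{thm:partial}
The bounds of Theorem~\ref{thm:main} also hold for $m\times n$ partial Monge matrices, where a query asks for the largest defined entry of a submatrix.
\end{theorem}
\begin{proof}
We describe the construction and the query for the rows. The columns are treated symmetrically.

For a basic interval $U$, let $K(U)=\bigcap_{i\in U}D_i$. If $K(U)$ is nonempty, then $U\times K(U)$ is a full Monge matrix, and we build $T(U)$ over $K(U)$. The construction of Lemma~\ref{lem:trees} applies with $K(U)$ as the set of columns, because $K(U)\subseteq K(H)$ for each half $H$ of $U$. Its query procedure works for every fully defined subcolumn $R\times\{j\}$, because $j\in K(U)$ for each $U$ in the cover of $R$. The same holds for fully defined subrows, so the node values can be computed as before.

We store up to three more values with $U$. The first, $\mathrm{all}(U)$, is the largest defined entry in the rows of $U$. It comes from a subrow query if $U$ is a single row, and from the two halves otherwise. If $K(U)\neq\emptyset$, we also store $\mathrm{left}(U)$ and $\mathrm{right}(U)$, the largest defined entries of these rows to the left and to the right of $K(U)$. They are $-\infty$ when there is no such entry, as for a single row.

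To compute $\mathrm{left}(U)$, consider each half $H$. Its entries to the left of $K(U)$ are those accounted for by $\mathrm{left}(H)$, together with $H\times J$, where $J$ is the part of $K(H)$ to the left of $K(U)$. If $J\ne\emptyset$, we find the maximum of $H\times J$ in $O(w(H)+\log n)$ time, using Lemma~\ref{lem:clip}(a) and a subrow query $\{\row(z)\}\times(\spn(z)\cap J)$ for each cut leaf $z$. We compute $\mathrm{right}(U)$ in the same way. By Lemma~\ref{lem:basic}(b), all this takes $O(m\log n)$ time and $O(m)$ space.

Now let $R\times C$ be a query, and let $c$ and $d$ be the first and last columns of $C$. Split $R$ into at most five intervals, so that on each of them column $c$ is either always or never defined, and likewise column $d$. In step~1, handle each $U$ in the covers of these intervals as follows.
\begin{itemize}
\item Suppose that neither $c$ nor $d$ is in $K(U)$. Then each $D_i$ with $i\in U$ avoids both columns, so it is contained in $C$ or disjoint from $C$. Consecutive rows overlap, so the same alternative holds for all $i\in U$. Test one row, and record $\mathrm{all}(U)$ if its interval is contained in $C$.
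\item Otherwise, search $T(U)$ as in Theorem~\ref{thm:main}. If $c\in K(U)$, no entry to the left of $K(U)$ is in the query. If $c\notin K(U)$, then each $D_i$ with $i\in U$ contains $d$ but not $c$. All defined entries of $U$ to the left of $K(U)$ are then in the query, and we record $\mathrm{left}(U)$. Symmetrically, we record $\mathrm{right}(U)$ exactly when $d\notin K(U)$.
\end{itemize}
Step~2 is symmetric, and step~3 skips undefined entries. The query time grows only by a constant factor, and every finite value considered is an entry of the query.

If the query contains a defined entry, choose $(i,j)$ as in Theorem~\ref{thm:main}, and a handled interval $U$ that contains $i$. In the first case above, $\mathrm{all}(U)=M_{ij}$ is recorded. In the second case, if $j\notin K(U)$, then $M_{ij}$ is recorded as $\mathrm{left}(U)$ or $\mathrm{right}(U)$. If $j\in K(U)$, the earlier argument shows that $M_{ij}$ is recorded or $i\in A$. The same holds for the columns, so again either $M_{ij}$ is recorded or $(i,j)\in A\times B$.
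\qed\end{proof}

\begin{thebibliography}{99}

\bibitem{SMAWK}
A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber.
Geometric applications of a matrix-searching algorithm.
{\em Algorithmica}, 2:195--208, 1987.

\bibitem{AS}
N.~Alon and B.~Schieber.
Optimal preprocessing for answering on-line product queries.
Technical Report 71/87, Tel Aviv University, 1987.

\bibitem{BF}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited.
In {\em LATIN}, pages 88--94, 2000.

\bibitem{BKR96}
R.~E. Burkard, B.~Klinz, and R.~Rudolf.
Perspectives of Monge properties in optimization.
{\em Discrete Applied Mathematics}, 70:95--161, 1996.

\bibitem{DSST}
J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan.
Making data structures persistent.
{\em Journal of Computer and System Sciences}, 38:86--124, 1989.

\bibitem{GMW14}
P.~Gawrychowski, S.~Mozes, and O.~Weimann.
Improved submatrix maximum queries in Monge matrices.
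In {\em ICALP}, 2014. arXiv:1307.2313.

\bibitem{GMW20}
P.~Gawrychowski, S.~Mozes, and O.~Weimann.
Submatrix maximum queries in Monge and partial Monge matrices are equivalent to predecessor search.
{\em ACM Transactions on Algorithms}, 16(2), Article 16, 2020. Preliminary version in ICALP 2015; arXiv:1502.07663.

\bibitem{GHS}
L.~Guibas, J.~Hershberger, and J.~Snoeyink.
Compact interval trees: a data structure for convex hulls.
{\em International Journal of Computational Geometry and Applications}, 1:1--22, 1991.

\bibitem{H91}
J.~Hershberger.
A new data structure for shortest path queries in a simple polygon.
{\em Information Processing Letters}, 38:231--235, 1991.

\bibitem{KMNS}
H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir.
Submatrix maximum queries in Monge matrices and Monge partial matrices, and their applications.
In {\em SODA}, 2012. Journal version in {\em ACM Transactions on Algorithms}, 13(2), 2017.

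\bibitem{Korogi}
K.~Korogi.
Near-linear preprocessing for range weighted longest increasing subsequence queries.
arXiv:2610.20983, 2026.

\bibitem{OvL}
M.~H. Overmars and J.~van Leeuwen.
Maintenance of configurations in the plane.
{\em Journal of Computer and System Sciences}, 23:166--204, 1981.

\bibitem{Wang}
H.~Wang.
Algorithms for subpath convex hull queries and ray-shooting among segments.
In {\em SoCG}, 2020. arXiv:2002.10672.

\bibitem{Yao}
A.~C. Yao.
Space-time tradeoff for answering range queries.
In {\em STOC}, pages 128--136, 1982.

\end{thebibliography}

\end{document}
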